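\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\subg}{\mathrm{Sub}_G}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Unimodularity of Conservative Random Subgroups}
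\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biringer and Tamuz proved that $G/H$ carries an invariant measure whenever $H$ is in the support of a conjugation invariant measure on the closed subgroups of a locally compact, second countable group $G$. We show that Poincar\'e recurrence alone forces this conclusion: it is enough that almost every element of $G$ have no wandering set of positive measure. Neither quasi-invariance nor second countability is needed.

The proof goes through a local theorem, which produces wandering sets for all elements near any point where the modular functions of $H$ and $G$ differ. We also show that topological recurrence is not enough, by constructing a boomerang subgroup whose coset space has no invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, acting by conjugation on its Chabauty space $\subg$ of closed subgroups. An invariant probability measure for this action is called an \emph{invariant random subgroup}, or IRS \cite{AGV}. For $H\in\subg$, we compare the modular functions of $H$ and $G$ through the homomorphism
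\[
\chi_H\colon H\longrightarrow(0,\infty),\qquad \chi_H(h)=\Delta_H(h)/\Delta_G(h).
\]
It is trivial exactly when $G/H$ has an invariant measure, by which we always mean a nonzero $G$-invariant Radon measure. Biringer and Tamuz \cite[Theorem 1.1]{BT} showed, for second countable $G$, that $\chi_H$ is trivial for each $H$ in the support of an IRS, or more generally of an invariant $\sigma$-finite measure on $\subg$.

Several theorems about IRSs of countable groups have since turned out to depend only on Poincar\'e recurrence; see Osin \cite{Osin} and Glasner and Lederle \cite{GL}. Given $g\in G$, a Borel subset $W$ of a $G$-space is \emph{$g$-wandering} if the sets $g^jW$, $j\in\Z$, are pairwise disjoint. A measure is \emph{$g$-conservative} if it vanishes on all $g$-wandering sets. Every IRS is $g$-conservative for every $g$. Quasi-invariant measures with this property are called \emph{elementwise conservative} in \cite{GL}, and Glasner, Hartnick and Lederle \cite{GHL} construct many of them, for free groups, that are singular to all IRSs. The theorems in these papers concern countable groups, where $\chi_H$ is always trivial.

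We prove that recurrence can replace invariance in the theorem of Biringer and Tamuz.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group, and let $\lambda$ be a $\sigma$-finite Borel measure on $\subg$ that is $g$-conservative for Haar almost every $g\in G$. Then $G/H$ has an invariant measure for every $H\in\supp\lambda$.
\end{theorem}

In particular, if $G$ is unimodular then so is every $H\in\supp\lambda$, and in general every unimodular $H\in\supp\lambda$ lies in $\ker\Delta_G$. The measure $\lambda$ need not be quasi-invariant. Even when it is, it can be singular to all invariant $\sigma$-finite measures (Section~\ref{sec:two}).

Behind Theorem~\ref{thm:main} is a stronger, local statement. Call a set \emph{$g$-dissipative} for a given measure if, up to a null set, it is covered by countably many $g$-wandering sets.

\begin{theorem}\label{thm:local}
Let $G$ be a locally compact group, let $H_0\in\subg$, and suppose that $a\in H_0$ satisfies $\Delta_{H_0}(a)\ne\Delta_G(a)$. Then there are neighborhoods $V\subset G$ of $a$ and $\cW\subset\subg$ of $H_0$ such that $\cW$ is $g$-dissipative for every $g\in V$ and every quasi-invariant $\sigma$-finite Borel measure on $\subg$.
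\end{theorem}

An infinite invariant measure need not be conservative, so Theorem~\ref{thm:main} does not by itself cover the $\sigma$-finite case of \cite{BT}. Our next theorem does. For second countable $G$, a \emph{nonsingular $G$-space} is a standard Borel $G$-space with a quasi-invariant $\sigma$-finite measure. One such space $(X,\lambda)$ is a \emph{measure preserving extension} of another, $(Y,\eta)$, if there is an equivariant Borel map $p\colon X\to Y$ that pulls back null sets to null sets, and the Radon--Nikodym cocycle of $\eta$ to that of $\lambda$.

\begin{theorem}\label{thm:extension}
Let $G$ be locally compact and second countable, and suppose that $(\subg,\lambda)$ is a measure preserving extension of a nonsingular $G$-space $(Y,\eta)$. Let $\cC$ be the set of $g\in G$ for which $\eta$ is $g$-conservative. Then
\[
\Delta_H(h)=\Delta_G(h)\qquad\text{for all }H\in\supp\lambda\text{ and }h\in H\cap\overline{\cC}.
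\]
So if $\cC$ is dense in $G$, then $G/H$ has an invariant measure for every $H\in\supp\lambda$.
\end{theorem}

The case where $Y$ is a point is exactly \cite[Theorem 1.1]{BT}. The case where $p$ is the identity says that for quasi-invariant $\lambda$, a dense set of elements is enough in Theorem~\ref{thm:main}. The set $H\cap\overline\cC$ cannot be enlarged in general: for the Borel subgroups of $\mathrm{SL}_2(\R)$ it is precisely the kernel of $\chi_H$ (Section~\ref{sec:two}). For general actions, we obtain:

\begin{corollary}\label{cor:actions}
Let $G$ be locally compact and second countable. If a nonsingular $G$-space is $g$-conservative for a dense set of $g\in G$, then almost every orbit $G/G_x$ has an invariant measure. In particular, a homogeneous space on which a dense set of elements acts conservatively has an invariant measure.
\end{corollary}

One might hope to dispense with measures altogether. Glasner and Lederle \cite[Section 2]{GL} call a closed subgroup $H\le G$ a \emph{boomerang} if it is a recurrent point of $\subg$ for a dense set of $g\in G$, and they ask which almost sure properties of IRSs hold for all boomerangs. The existence of an invariant measure on $G/H$ is not one of them.

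\begin{theorem}\label{thm:tree}
The automorphism group $G$ of the $5$-regular tree has a closed cocompact subgroup $H$ with the following properties.
\begin{enumerate}
\item There is no invariant measure on $G/H$.
\item For every $g\in G$, almost every conjugate of $H$ is a recurrent point of $g$ in $\subg$.
\item The elements of $G$ that have a positive power in $H$ are dense.
\end{enumerate}
\end{theorem}

By (2), conservativity cannot be weakened to almost sure topological recurrence in Theorem~\ref{thm:main}, even for quasi-invariant measures. By (3), $H$ is a boomerang and the Dirac measure at $H$ is $g$-conservative for a dense set of $g$. So without quasi-invariance, `almost every' cannot be weakened to `a dense set of'.

The proof in \cite{BT} obtains the measures on the spaces $G/H$ by disintegrating an invariant measure built from $\lambda$. Without invariance, that method shows only that $\chi_H(h)$ is the Jacobian of $h$ at its fixed point $H$ (Proposition~\ref{prop:jacobian}). Theorem~\ref{thm:local} is thus analogous to the theorem of Gurevich and Oseledets \cite{GO} that a transitive $C^2$ Anosov diffeomorphism with no absolutely continuous invariant probability measure is dissipative. In our setting, however, $a$ may have neutral directions, $\lambda$ has no regularity transverse to the orbits, and the element $h$ changes with $H$. We work instead in the Koopman representation. There, moving in the stable and unstable directions of $g$ has a bounded effect on the variance of ergodic sums, an idea related to the Mautner phenomenon \cite{Moore} and to Gordin's martingale method \cite{Gordin}. The neutral directions cost an arbitrarily small exponential factor, which is beaten by the powers of $\chi_H(h)$.

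\section{Stabilizers, cocycles and wandering sets}\label{sec:cocycles}

In this section $G$ is second countable. We write $\dd k$ for a left Haar measure, with the convention $\int\varphi(k)\,\dd k=\Delta_G(h)\int\varphi(kh)\,\dd k$. Left Haar measures on the subgroups $H\in\subg$ can be chosen to depend continuously on $H$ \cite[Claim A.1]{BT}. It follows that
\begin{equation}\label{eq:continuous}
(H,h)\longmapsto\chi_H(h)\quad\text{is continuous on }\{(H,h):h\in H\}.
\end{equation}

Let $(X,\lambda)$ be a nonsingular $G$-space. Fix a Borel version $\omega\colon G\times X\to(0,\infty)$ of its Radon--Nikodym cocycle, so that
\[
\int\varphi(kx)\,\omega(k,x)\,\dd\lambda(x)=\int\varphi\,\dd\lambda
\]
for all $k\in G$ and Borel $\varphi\ge0$. The Koopman representation on the real Hilbert space $L^2(\lambda)$ is given by
\[
(\pi(k^{-1})\zeta)(x)=\zeta(kx)\,\omega(k,x)^{1/2}.
\]
It is strongly continuous and isometric, and it preserves positivity.

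The following formula is classical for transitive actions, and in general belongs to the theory of Haar measure on groupoids \cite{Hahn}. We claim no novelty for it. Our proof disintegrates Haar measure along cosets, as in \cite{BT}.

\begin{proposition}\label{prop:jacobian}
Let $x\mapsto H_x$ be an equivariant Borel map $X\to\subg$ such that $H_x$ fixes $x$. Then for a.e.\ $x$ and every $h\in H_x$,
\[
\omega(kh,x)=\chi_{H_x}(h)\,\omega(k,x)\qquad\text{for a.e.\ }k\in G.
\]
\end{proposition}

\begin{proof}
Let $x\mapsto h_x\in H_x$ be Borel. Given a Borel function $\Phi\ge0$ on $G\times X$, set $\Phi'(k,x)=\Delta_{H_x}(h_x)\Phi(kh_x,x)$. We claim that for each $z\in X$,
\begin{equation}\label{eq:fiber}
\int_G\Phi'(k,k^{-1}z)\,\dd k=\int_G\Phi(k,k^{-1}z)\,\dd k.
\end{equation}
Let $S=H_z$, with left Haar measure $\dd s$. Take a Bruhat function, that is, a continuous $\beta\ge0$ on $G$ with $\int_S\beta(s^{-1}k)\,\dd s=1$ for all $k$. By left invariance of $\dd k$,
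\[
\int_G\varphi(k)\,\dd k=\int_G\beta(k)\int_S\varphi(sk)\,\dd s\,\dd k
\]
for all Borel $\varphi\ge0$. So it suffices to compare integrals over a single coset $Sk$. The point $x=(sk)^{-1}z$ does not depend on $s$, and $h'=kh_xk^{-1}\in S$ satisfies $\Delta_S(h')=\Delta_{H_x}(h_x)$. Thus
\[
\int_S\Phi'(sk,x)\,\dd s=\Delta_S(h')\int_S\Phi(sh'k,x)\,\dd s=\int_S\Phi(sk,x)\,\dd s,
\]
which proves \eqref{eq:fiber}. Integrating over $z$ and substituting $z=kx$, we get
\[
\iint\Phi'\omega\,\dd k\,\dd\lambda=\iint\Phi\,\omega\,\dd k\,\dd\lambda
=\iint\Delta_G(h_x)\,\Phi(kh_x,x)\,\omega(kh_x,x)\,\dd k\,\dd\lambda(x).
\]
As $\Phi$ is arbitrary, the formula holds with $h=h_x$ for a.e.\ $x$.

There are countably many Borel maps $x\mapsto h_x$ whose values are dense in each $H_x$ \cite[Theorem 12.13]{Kechris}. So for a.e.\ $x$ the formula holds for a dense set of $h\in H_x$. It extends to all of $H_x$, since right translation of a measurable function on $G$ is continuous for local convergence in measure.
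\end{proof}

We will find wandering sets with the following criterion.

\begin{lemma}\label{lem:wandering}
If $\xi\in L^2(\lambda)$ is nonnegative and $\sum_{j\ge0}\langle\pi(g^j)\xi,\xi\rangle<\infty$, then $\{\xi>0\}$ is $g$-dissipative.
\end{lemma}

\begin{proof}
Put $\xi_j(x)=\xi(g^jx)\,\omega(g^j,x)^{1/2}$. After discarding a $g$-invariant null set, we have $\xi_j(g^ix)=\xi_{i+j}(x)\,\omega(g^i,x)^{-1/2}$ for all $i,j\in\Z$. Therefore
\[
W=\{x:\ \xi_j(x)\le\xi_0(x)\text{ for all }j<0,\ \ \xi_j(x)<\xi_0(x)\text{ for all }j>0\}
\]
is $g$-wandering. The function $\xi\sum_{j\in\Z}\xi_j$ is integrable. So for a.e.\ $x$ with $\xi(x)>0$, the sequence $\xi_j(x)$ tends to zero as $|j|\to\infty$. If $i$ is the last index at which it is maximal, then $g^ix\in W$.
\end{proof}

\section{Local coordinates and a convolution inequality}\label{sec:inequality}

After passing to an open subgroup and dividing by a compact normal subgroup, every locally compact group takes the following form (Proposition~\ref{prop:reduction}).

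\begin{definition}\label{def:reduced}
A pair $(G,a)$ with $a\in G$ is \emph{reduced} if $G$ is second countable, its identity component $G^\circ$ is a Lie group, and there is a compact totally disconnected subgroup $U$ such that:
\begin{enumerate}
\item $U$ centralizes $G^\circ$, $U\cap G^\circ=\{1\}$, and $G^\circ U$ is open;
\item $U\cap kUk^{-1}$ is open in $U$ for every $k\in G$;
\item $U=U_+U_-$, where $U_\pm=\bigcap_{j\ge0}a^{\pm j}Ua^{\mp j}$.
\end{enumerate}
\end{definition}

Throughout this section we fix such $G,a,U$ and a number $\gamma>0$. Every conjugate of $U$ centralizes $G^\circ$, so all elements $g\in G^\circ a$ act on these conjugates in the same way. In particular, they satisfy $g^{-1}U_+g\subset U_+$ and $gU_-g^{-1}\subset U_-$.

Let $\fg$ be the Lie algebra of $G^\circ$, with enveloping algebra $\mathcal U(\fg)$, and let $m_K$ denote the Haar probability measure of a compact group $K$. Let $\cD$ be the space of signed measures on $G$ with a density that is compactly supported, smooth along the cosets of $G^\circ$, and bi-invariant under some open subgroup of $U$. By (1) and (2), $\cD$ is closed under convolution on either side with $\delta_k$ for $k\in G$, and with elements of $\mathcal U(\fg)$. Here $Z*f=\frac{\dd}{\dd t}\big|_{t=0}\delta_{\exp tZ}*f$ for $Z\in\fg$, and similarly on the right.

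\subsection{A neighborhood of $a$}\label{sec:choices}

For $t\in\R$, let $\fg_t$ be the largest $\Ad(a)$-invariant subspace of $\fg$ on which all complex eigenvalues have modulus $e^t$. Since $[\fg_s,\fg_t]\subset\fg_{s+t}$, the summands in
\[
\fg=\fg^-\oplus\fl\oplus\fg^+,\qquad\fg^-=\bigoplus_{t<0}\fg_t,\quad\fl=\fg_0,\quad\fg^+=\bigoplus_{t>0}\fg_t,
\]
are subalgebras. Let $G^-,L,G^+$ be the corresponding connected subgroups, with their Lie group topologies. Let $\Lambda$ be the linear map that acts on $\fg_t$ as multiplication by $e^t$. It commutes with $\Ad(L)$ and $\Ad(a)$.

Put $d=1+\dim\fg$, and fix $\eps>0$ such that
\begin{equation}\label{eq:eps}
10d\eps<\gamma,\qquad\text{and}\qquad\eps<|t|\ \text{ whenever }t\ne0\text{ and }\fg_t\ne0.
\end{equation}
All eigenvalues of $\Lambda^{-1}\Ad(a)$ have modulus one, so for some inner product on $\fg$ both this map and its inverse have norm less than $e^\eps$. Give $G^\circ$ and $L$ the resulting right invariant Riemannian metrics, and let $B_1$ be the closed unit ball about the identity in $G^\circ$. Let $B_L$ be the exponential of an open ball about $0$ in $\fl$, so small that
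\begin{equation}\label{eq:norms}
\|\Ad(l)\|\le e^\eps,\qquad\|(\Lambda^{-1}\Ad(la))^{\pm1}\|\le e^\eps\qquad\text{for all }l\in B_L.
\end{equation}

A \emph{bump} on a Lie group is a signed measure with a smooth, compactly supported density. The product map $G^-\times L\times G^+\to G^\circ$ is everywhere a local diffeomorphism, because $L$ normalizes $\fg^+$. Hence bumps $\sigma^-,\sigma^0,\sigma^+$ on $G^-,L,G^+$ define an element
\[
[\sigma^-,\sigma^0,\sigma^+]:=m_U*\sigma^-*\sigma^0*\sigma^+\in\cD.
\]
Fix probability bumps $\psi^-,\psi^0,\psi^+$ with positive density at the identity and with $\psi^0$ supported in $B_L$, and set
\[
\psi=[\psi^-,\psi^0,\psi^+].
\]
Let $B$ be the exponential of an open ball about $0$ in $\fg$, so small that $B$ is open in $G^\circ$ and the density of $\psi$ is bounded away from zero on $B^2U$. If $\phi$ is a sufficiently small positive multiple of right Haar measure restricted to $BU$, then
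\begin{equation}\label{eq:phi}
\psi*\delta_k\ge\phi\qquad\text{for all }k\in BU.
\end{equation}
Finally, define
\[
V=\{uv^{-1}bv:\ u\in U,\ v\in B,\ b\in B_La\}.
\]
The map $(v,l)\mapsto v^{-1}lava^{-1}$ from $G^\circ\times L$ to $G^\circ$ has derivative $(Z,Z')\mapsto(\Ad(a)-1)Z+Z'$ at the identity. This is surjective, so $V$ is a neighborhood of $a$.

The next lemma is a standard use of condition (3); compare \cite{CRW}.

\begin{lemma}\label{lem:shadow}
Let $h=uv^{-1}bv\in V$. There is a $k\in vU$ such that $kh^{-j}\in b^{-j}vU$ for all $j\ge0$. In particular, $h^j\in Uv^{-1}b^jvU$.
\end{lemma}

\begin{proof}
Write $c=v^{-1}bv\in G^\circ a$, so that $h=uc$. We need $y\in U$ with $c^jyh^{-j}\in U$ for all $j\ge0$, for then $k=vy$ works. By compactness, it is enough to arrange this for $0\le j\le m$, for each $m$. Suppose that $y$ works up to $m$. Write $c^myh^{-m}=u_+u_-$ with $u_\pm\in U_\pm$, and let $y'=c^{-m}u_+^{-1}c^my$. For $0\le j\le m$,
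\[
c^jy'h^{-j}=(c^{j-m}u_+^{-1}c^{m-j})(c^jyh^{-j})\in U,
\]
and $c^{m+1}y'h^{-m-1}=(cu_-c^{-1})u^{-1}\in U$. So $y'$ works up to $m+1$.
\end{proof}

We will also need to know that orbits spread slowly along $L$.

\begin{lemma}\label{lem:cover}
Let $g\in B_La$, $n\ge1$, $m\ge0$ and $w\in(g^nB_L)^m$. Then the set
\[
\{wb^{-nm}v:\ b\in B_La,\ v\in B\}\subset G^\circ
\]
lies in a union $\Omega_{w,m}$ of at most $Ce^{7d\eps nm}$ right translates of $B_1$, where $C$ does not depend on $g,n,m,w$.
\end{lemma}

\begin{proof}
Put $j=nm$. By \eqref{eq:norms} we have $\|\Lambda^{-j}\Ad(w)\|\le e^{\eps(n+1)m}\le e^{2\eps j}$, and so
\[
\|\Lambda^{i-j}\Ad(wb^{-i})\|\le e^{3\eps j}\qquad\text{for }0\le i\le j.
\]
Move $b$ along $\exp(tZ)b$ with $Z\in\fl$, and $v$ along $\exp(tZ')v$ with $Z'\in\fg$. In the right invariant trivialization, the velocity of $wb^{-j}v$ is
\[
-\sum_{i=1}^j\Ad(wb^{-i})Z+\Ad(wb^{-j})Z'.
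\]
Since $\Lambda$ is the identity on $\fl$, this has norm at most $e^{3\eps j}(j|Z|+|Z'|)$. Our set is therefore the image of a fixed product of Euclidean balls, of total dimension at most $2d$, under a map with Lipschitz constant $O((j+1)e^{3\eps j})$. So it is covered by $O((j+1)^{2d}e^{6d\eps j})$ unit balls, and unit balls are right translates of $B_1$.
\end{proof}

\subsection{Negligible measures}

Now fix $g\in B_La$ and the Koopman representation $\pi$ of a nonsingular $G$-space. Write $\pi(f)=\int\pi(k)\,\dd f(k)$ and
\[
A_N=\frac1{\sqrt N}\sum_{j=0}^{N-1}\pi(g^j).
\]
Call $f\in\cD$ \emph{negligible} if
\[
\sup_N\|A_N\,\pi(f*D)\|<\infty\qquad\text{for every }D\in\mathcal U(\fg),
\]
and write $f\equiv f'$ when $f-f'$ is negligible. The negligible measures form a linear subspace. It is closed under right translation, since $f*\delta_k*D=f*\Ad(k)D*\delta_k$.

\begin{lemma}\label{lem:negligible}
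Let $f\in\cD$, $n\ge1$ and $Z\in\fg^-\oplus\fg^+$. Then:
\begin{enumerate}
\item[(a)] $\delta_{g^n}*f\equiv f$;
\item[(b)] $m_{g^nUg^{-n}}*f\equiv m_U*f$;
\item[(c)] $Z*f\equiv0$;
\item[(d)] $f*Z\equiv0$, provided that $f$ is supported in $G^\circ U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), (b) and (c) we can absorb $D$ into $f$, so we only need to consider $D=1$. Part (a) holds because the sum telescopes.

For (b), it suffices by (a) to take $n=1$, since
\[
(m_{g^nUg^{-n}}-m_U)*f=\sum_{j=0}^{n-1}\delta_{g^j}*(m_{gUg^{-1}}-m_U)*\delta_{g^{-j}}*f.
\]
Let a prime denote conjugation by $g$. We have $U_+\subset U\cap U'$ and $U_-\cap U'=U'_-$, so $U\cap U'=U_+U'_-$. When a compact group $K$ is the product of closed subgroups $K_1$ and $K_2$, we have $m_K=m_{K_1}*m_{K_2}=m_{K_2}*m_{K_1}$. Applying this to $U'$, $U\cap U'$ and $U$ gives
\[
m_{U'}-m_U=(m_{U'_+}-m_{U_+})*m_{U'_-}+(m_{U'_-}-m_{U_-})*m_{U_+}.
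\]
The orthogonal projections $P_j=\pi(m_{g^jU_+g^{-j}})$ form a monotone sequence, and $\pi(g^j)$ carries the range of $P_1-P_0$ onto that of $P_{j+1}-P_j$. These ranges are pairwise orthogonal, so $\|A_N(P_1-P_0)\|\le1$. The same holds for $U_-$, and (b) follows.

For (c), suppose that $Z\in\fg_t$ with $t\ne0$, and let $f_1=Z*f$ and $T=\pi(f_1)$. Then
\[
\|A_NT\|^2\le\sum_{j\in\Z}\|T^*\pi(g^j)T\|,
\]
and the terms for $j$ and $-j$ are equal. Moving the derivative across $\pi(g^j)$ gives
\[
T^*\pi(g^j)T=-\pi\big(\Ad(g^j)Z*f_1\big)^*\,\pi(g^j)\,\pi(f).
\]
This has norm $O(|\Ad(g^j)Z|)=O(e^{tj+\eps|j|})$. By \eqref{eq:eps} the terms with $tj\le0$ are summable, which proves (c).

The set of $Z\in\fg$ for which all of $Z*\cD$ is negligible is closed under brackets. So it contains the subalgebra $\fa$ generated by $\fg^-$ and $\fg^+$. As $\fl$ normalizes $\fa$, this subalgebra is an ideal. Let $(Z_i)$ be a basis of $\fa$, and for $Z\in\fa$ and $k\in G^\circ U$ write $\Ad(k)Z=\sum_ic_i(k)Z_i$. Then $f*Z=\sum_iZ_i*(c_if)$ with $c_if\in\cD$, which proves (d).
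\end{proof}

The goal of this section is the following inequality.

\begin{proposition}\label{prop:inequality}
There are an integer $n\ge1$, a finitely supported positive measure $\theta$ on $g^nB_L$ of total mass at most $e^{3d\eps n}$, and a negligible $f\in\cD$, such that
\[
\psi\le\psi*\theta+f.
\]
\end{proposition}

\begin{proof}
On a connected Lie group, a bump of total mass zero is the divergence of a compactly supported vector field, by de Rham's theorem. Expanding this field in a right or left invariant frame writes the bump both as $\sum Z_i*\sigma_i$ and as $\sum\sigma_i'*Z_i$, where $(Z_i)$ is a basis of the Lie algebra and the $\sigma_i,\sigma_i'$ are bumps. So parts (c) and (d) of Lemma~\ref{lem:negligible} give
\begin{equation}\label{eq:swap}
[\sigma^-,\sigma^0,\sigma^+]\equiv[\psi^-,\sigma^0,\psi^+]\qquad\text{whenever }\sigma^-\text{ and }\sigma^+\text{ have mass one.}
\end{equation}
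In particular, for $l\in L$,
\begin{equation}\label{eq:translate}
\psi*\delta_l=[\psi^-,\,\psi^0*\delta_l,\,\delta_{l^{-1}}*\psi^+*\delta_l]\equiv[\psi^-,\,\psi^0*\delta_l,\,\psi^+].
\end{equation}

Let $\alpha$ be conjugation by $g^n$, which preserves $G^-$, $L$ and $G^+$. Put $\sigma=\alpha_*\psi^-*\alpha_*\psi^0*\alpha_*\psi^+*\delta_{g^n}$. Then
\begin{equation}\label{eq:push}
\psi\equiv\delta_{g^n}*\psi=m_{\alpha(U)}*\sigma\equiv m_U*\sigma\equiv[\psi^-,\alpha_*\psi^0,\psi^+]*\delta_{g^n}.
\end{equation}
Here we used (a), then (b) applied to $m_{U\cap\alpha(U)}*\sigma\in\cD$, and then \eqref{eq:swap}.

By \eqref{eq:norms}, $\alpha$ is $e^{\eps n}$-bi-Lipschitz on $L$. So with respect to right Haar measure, $\alpha_*\psi^0$ has density at most $Ce^{d\eps n}$, where $C$ stands for constants independent of $n$. Fix $r>0$ such that the density of $\psi^0$ is bounded away from zero on the $r$-ball about the identity. Choose an $re^{-\eps n}$-dense subset $S\subset B_L$ with $|S|\le Ce^{d\eps n}$. The $r$-balls about the points of $\alpha(S)$ cover $\alpha(B_L)$, so
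\begin{equation}\label{eq:dominate}
\alpha_*\psi^0\le Ce^{d\eps n}\sum_{s\in S}\psi^0*\delta_{\alpha(s)}.
\end{equation}
With this constant $C$, let $\theta=Ce^{d\eps n}\sum_{s\in S}\delta_{g^ns}$. Since $\alpha(s)g^n=g^ns$, the required inequality follows from \eqref{eq:push}, \eqref{eq:dominate} and \eqref{eq:translate}. The mass of $\theta$ is $O(e^{2d\eps n})$, which is less than $e^{3d\eps n}$ for large $n$.
\end{proof}

\section{The proof of Theorem \ref{thm:local}}\label{sec:proof}

Only the class of the measure matters, so we consider quasi-invariant probability measures. These can be pushed forward by the map of Proposition~\ref{prop:reduction}, while neighborhoods and wandering sets can be pulled back. Hence we may assume that $(G,a)$ is reduced. An element and its inverse have the same wandering sets, so before making this reduction we may also arrange that $\chi_{H_0}(a)<1$.

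Choose $\gamma>0$ with $\chi_{H_0}(a)<e^{-2\gamma}$, and make the choices of Section~\ref{sec:choices}. By \eqref{eq:continuous} and the definition of the Chabauty topology, $H_0$ has an open neighborhood $\cW$ such that
\begin{equation}\label{eq:W}
\text{every }H\in\cW\text{ contains some }h\in V\text{ with }\chi_H(h)\le e^{-2\gamma}.
\end{equation}
Neither $V$ nor $\cW$ depends on a measure. Now let $\lambda$ be a quasi-invariant probability measure on $\subg$, with cocycle $\omega$ and Koopman representation $\pi$. Set
\[
\xi=\pi(\phi)1_\cW,
\]
a nonnegative, $U$-invariant vector.

\begin{proposition}\label{prop:summable}
For every $g\in B_La$, we have $\sum_{j\ge0}\langle\pi(g^j)\xi,\xi\rangle<\infty$.
\end{proposition}

Let us first see why this implies the theorem. Take any $g=uv^{-1}bv\in V$, and let $\xi'=\pi(v^{-1})\xi$. This vector is again $U$-invariant, so Lemma~\ref{lem:shadow} gives
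\[
\sum_{j\ge0}\langle\pi(g^j)\xi',\xi'\rangle=\sum_{j\ge0}\langle\pi(b^j)\xi,\xi\rangle<\infty.
\]
The measure $\delta_{v^{-1}}*\phi$ has positive density near the identity and $\cW$ is open, so $\xi'>0$ almost everywhere on $\cW$. By Lemma~\ref{lem:wandering}, $\cW$ is $g$-dissipative.

To prove Proposition~\ref{prop:summable}, we evaluate smoothed vectors along orbits. For $\zeta\in L^2(\lambda)$ and $f\in\cD$, define
\[
\hat\zeta(k,H)=\zeta(kHk^{-1})\,\omega(k,H)^{1/2},\qquad
\zeta_f(k,H)=\int_G\hat\zeta(yk,H)\,\dd f(y).
\]
By Fubini's theorem, $\hat\zeta(\cdot,H)$ is locally integrable for a.e.\ $H$. For such $H$, the function $\zeta_f(\cdot,H)$ is continuous, and smooth along the cosets of $G^\circ$. For each fixed $k$ we have
\begin{equation}\label{eq:slice}
\zeta_f(k,\cdot)=\pi(k^{-1})\pi(f)^*\zeta\qquad\text{in }L^2(\lambda).
\end{equation}
Each $H$ fixes itself under conjugation, and $f$ is absolutely continuous. So Proposition~\ref{prop:jacobian} shows that for a.e.\ $H$,
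\begin{equation}\label{eq:scaling}
\zeta_f(kh,H)=\chi_H(h)^{1/2}\,\zeta_f(k,H)\qquad\text{for all }k\in G\text{ and }h\in H.
\end{equation}

\begin{claim}\label{claim:sobolev}
For each $f\in\cD$ there are a constant $C$ and a finite set $\mathcal P\subset\mathcal U(\fg)$ such that, for all $\zeta\in L^2(\lambda)$ and $k_1\in G$,
\[
\Big\|\sup_{k\in UB_1k_1}|\zeta_f(k,\cdot)|\Big\|\le C\sum_{D\in\mathcal P}\|\pi(f*D)^*\zeta\|.
\]
\end{claim}

\begin{proof}
The measure $f$ is right invariant under an open subgroup of $U$, so $\zeta_f(\cdot,H)$ is left invariant under that subgroup. It therefore suffices to bound the supremum over $B_1k_2$, uniformly in $k_2\in G$. The derivative of $\zeta_f(\cdot,H)$ along the right invariant vector field given by $Z\in\fg$ is $\zeta_{f*Z}(\cdot,H)$. Let $\mathcal P$ be the set of monomials of degree at most $d$ in a basis of $\fg$. The Sobolev inequality on $G^\circ$ gives
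\[
\sup_{y\in B_1}|\zeta_f(yk_2,H)|\le C\sum_{D\in\mathcal P}\int_{B_1^2}|\zeta_{f*D}(yk_2,H)|\,\dd y,
\]
where $\dd y$ is a Haar measure on $G^\circ$. Now take $L^2(\lambda)$ norms and use \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summable}]
Take $n$, $\theta$ and $f$ from Proposition~\ref{prop:inequality}. Fix $N$, and put
\[
q=\|A_N\xi\|,\qquad\zeta=A_N^*A_N\xi,\qquad F=\zeta_\psi,\qquad E=\zeta_f.
\]
We have $q^2=\sum_{|j|<N}(1-|j|/N)\langle\pi(g^j)\xi,\xi\rangle$, and all terms are nonnegative. So it suffices to bound $q$ independently of $N$.

For $w\in\supp\theta^{*m}$, let $\Omega_{w,m}$ be as in Lemma~\ref{lem:cover}, and set
\[
E_{w,m}(H)=\sup_{k\in U\Omega_{w,m}}|E(k,H)|,\qquad F_{w,m}(H)=\sup_{k\in U\Omega_{w,m}}|F(k,H)|.
\]
Note that $\|\pi(f*D)^*\zeta\|\le\|A_N\pi(f*D)\|\,q$. As $f$ is negligible, Claim~\ref{claim:sobolev} and Lemma~\ref{lem:cover} give
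\begin{equation}\label{eq:maximal}
\|E_{w,m}\|\le Ce^{7d\eps nm}\,q,\qquad\|F_{w,m}\|\le Ce^{7d\eps nm}\,\|\zeta\|,
\end{equation}
with $C$ independent of $N$, $m$ and $w$.

Since $\zeta\ge0$, the inequality $\psi\le\psi*\theta+f$ implies that for a.e.\ $H$ and every $k\in G$,
\[
F(k,H)\le E(k,H)+\int F(wk,H)\,\dd\theta(w).
\]
Iterating this $M$ times, we obtain
\begin{equation}\label{eq:iterate}
F(k,H)\le\sum_{m=0}^{M-1}\int E(wk,H)\,\dd\theta^{*m}(w)+\int F(wk,H)\,\dd\theta^{*M}(w).
\end{equation}

Suppose now that $H\in\cW$, outside the null sets above. Choose $h=uv^{-1}bv\in H$ as in \eqref{eq:W}, and let $k\in vU$ be given by Lemma~\ref{lem:shadow}. For $w\in\supp\theta^{*m}$,
\[
wkh^{-nm}\in wb^{-nm}vU\subset U\Omega_{w,m}.
\]
So by \eqref{eq:scaling},
\[
|E(wk,H)|=\chi_H(h)^{nm/2}\,|E(wkh^{-nm},H)|\le e^{-\gamma nm}E_{w,m}(H),
\]
and likewise for $F$. On the other hand, \eqref{eq:phi} gives $F(k,H)\ge\int\hat\zeta(y,H)\,\dd\phi(y)$, and this integral equals $(\pi(\phi)^*\zeta)(H)$ almost everywhere. Substituting into \eqref{eq:iterate}, we find that almost everywhere on $\cW$,
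\[
\pi(\phi)^*\zeta\le\sum_{m=0}^{M-1}e^{-\gamma nm}\int E_{w,m}\,\dd\theta^{*m}(w)+e^{-\gamma nM}\int F_{w,M}\,\dd\theta^{*M}(w).
\]
The elements $h$ and $k$ no longer appear, so they need not be chosen measurably.

Integrate over $\cW$. The left side gives $\langle\zeta,\xi\rangle=q^2$. On the right, use \eqref{eq:maximal} and the fact that $\theta^{*m}$ has mass at most $e^{3d\eps nm}$. With $\kappa=e^{(10d\eps-\gamma)n}$, the result is
\[
q^2\le Cq\sum_{m=0}^{M-1}\kappa^m+C\|\zeta\|\,\kappa^M.
\]
By \eqref{eq:eps} we have $\kappa<1$. Letting $M\to\infty$ gives $q\le C/(1-\kappa)$, as required.
\end{proof}

\section{Invariant measures on coset spaces}

We now deduce the global statements from Theorem~\ref{thm:local}. For Theorem~\ref{thm:main}, the lack of quasi-invariance is repaired by averaging.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\lambda$ is a probability measure. Suppose that $H_0\in\supp\lambda$ and $a\in H_0$ satisfy $\chi_{H_0}(a)\ne1$. By hypothesis, every neighborhood of $a$ contains a compact set $R$ of positive Haar measure such that $\lambda$ is $g$-conservative for all $g\in R$. This is all we will use, and it survives the reduction of Proposition~\ref{prop:reduction}. So we may assume that $G$ is second countable.

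Take $V$ and $\cW$ from Theorem~\ref{thm:local}, both open. Choose $R$ as above and an open identity neighborhood $O$ such that $kRk^{-1}\subset V$ and $kH_0k^{-1}\in\cW$ for all $k\in O$. The set $\{(k,g)\in O\times V:k^{-1}gk\in R\}$ has positive measure. By Fubini's theorem, there is a $g\in V$ for which
\[
O'=\{k\in O:k^{-1}gk\in R\}
\]
has positive Haar measure.

Let $\rho$ be a probability measure on $G$ equivalent to Haar measure. Then $\tilde\lambda=\int k_*\lambda\,\dd\rho(k)$ is quasi-invariant. So there is a countable union $\mathcal E$ of $g$-wandering sets with $\tilde\lambda(\cW\setminus\mathcal E)=0$, and hence a $k\in O'$ with $k_*\lambda(\cW\setminus\mathcal E)=0$. As $\lambda$ is $k^{-1}gk$-conservative, $k_*\lambda$ is $g$-conservative, so $k_*\lambda(\mathcal E)=0$ too. Thus $k_*\lambda(\cW)=0$. This is a contradiction, since the open set $\cW$ contains the point $kH_0k^{-1}$ of $\supp k_*\lambda$.
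\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:actions} and Theorem~\ref{thm:extension}]
Let $(Y,\eta)$ be a nonsingular $G$-space, and let $\cC$ be the set of $g$ for which $\eta$ is $g$-conservative. The stabilizers $G_y$ are closed and form an equivariant Borel map $Y\to\subg$, by Varadarajan's compact model theorem (see \cite[Section 1]{BT}). Let $\eta'$ be the image under this map of a probability measure equivalent to $\eta$. It is quasi-invariant, and $g$-conservative for each $g\in\cC$. By Theorem~\ref{thm:local},
\begin{equation}\label{eq:base}
\chi_{H'}(h)=1\qquad\text{for all }H'\in\supp\eta'\text{ and }h\in H'\cap\overline\cC.
\end{equation}
Since $G_y\in\supp\eta'$ for a.e.\ $y$, this proves the corollary.

Now let $p\colon(\subg,\lambda)\to(Y,\eta)$ be a measure preserving extension, so that we may take $\omega_\lambda(k,H)=\omega_\eta(k,p(H))$. By equivariance, $H\le G_{p(H)}$. Applying Proposition~\ref{prop:jacobian} to both spaces shows that $\lambda$-a.e.\ $H$ satisfies
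\begin{equation}\label{eq:good}
\chi_H=\chi_{G_{p(H)}}\big|_H\qquad\text{and}\qquad G_{p(H)}\in\supp\eta'.
\end{equation}
Given any $H\in\supp\lambda$ and $h\in H\cap\overline\cC$, choose subgroups $H_i\to H$ satisfying \eqref{eq:good} and elements $h_i\in H_i$ with $h_i\to h$. Along a subsequence, $G_{p(H_i)}$ converges to some $H'\in\supp\eta'$, which contains $h$. By \eqref{eq:continuous} and \eqref{eq:base}, $\chi_H(h)=\chi_{H'}(h)=1$.
\end{proof}

\section{Examples and topological recurrence}

\subsection{Two examples}\label{sec:two}

First, here is a conservative measure that is unrelated to any invariant one. Let $A$ be a nondiscrete, second countable, locally compact group with a compact open subgroup. Form the restricted product of copies of $A$ indexed by $\Z$, relative to that subgroup, and let $G$ be its semidirect product with the shift. For $S\subset\Z$, let $H_S$ be the restricted product of the factors indexed by $S$. The map $S\mapsto H_S$ embeds $\{0,1\}^\Z$ in $\subg$, and $G$ acts on the image through the shift.

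Hamachi \cite{Hamachi} constructed a product measure on $\{0,1\}^\Z$ for which the shift is nonsingular, conservative and ergodic, with no equivalent invariant $\sigma$-finite measure. Powers of a conservative transformation are conservative, so its image $\lambda$ is $g$-conservative for all $g\in G$. By ergodicity, $\lambda$ is singular to every invariant $\sigma$-finite measure on $\subg$.

Second, let $G=\mathrm{SL}_2(\R)$, and let $\lambda$ be the rotation invariant probability measure on the circle of conjugates of the upper triangular subgroup $P$. The conservative elements are the elliptic and central ones, so $\overline\cC=\{g:|\operatorname{tr}g|\le2\}$ and
\[
P\cap\overline\cC=\{g\in P:|\operatorname{tr}g|=2\}=\ker\chi_P.
\]
Thus Theorem~\ref{thm:extension} is sharp here. The example also shows that it is not enough for $\lambda$ to be stationary, or for the conservative elements to generate $G$.

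\subsection{Proof of Theorem \ref{thm:tree}}

Let $T$ be the $5$-regular tree and $G=\Aut(T)$. Let $X$ be the compact space of orientations of $T$ with two incoming and three outgoing edges at every vertex. Working outward from a vertex $o$, one sees that the stabilizer $G_o$ acts transitively on $X$. Fix $x\in X$ and let $H$ be its stabilizer, so that $X\cong G/H$.

The quasi-invariant measure class on $X$ contains the $G_o$-invariant probability measure, for any $o$. This measure is sampled by working outward from $o$ and orienting the remaining edges at each vertex uniformly among the admissible choices. At a vertex other than $o$ there are four or six choices, and each of the remaining edges receives either direction with probability at least $1/4$.

\smallskip
(1) An invariant measure on $X$ could be normalized to a probability measure. Every edge is reversed by some automorphism, so it would point either way with probability $1/2$. The expected number of outgoing edges at a vertex would be $5/2$ instead of $3$.

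\smallskip
(2) The map $kH\mapsto kHk^{-1}$ is continuous and equivariant, so it suffices to show that almost every point of $X$ is recurrent for $g$. If $g$ fixes a vertex or reverses an edge, then it lies in a compact subgroup and every point is recurrent.

Otherwise $g$ translates along an axis. Take $o$ on the axis, let $S$ be the ball of radius $r\ge1$ about $o$, and fix an admissible orientation of $S$. As $j$ runs over the positive multiples of $2r+1$, the balls $g^{-j}S$ are disjoint, and each is entered from $o$ through a single one of its edges. Conditionally on the orientations of the earlier balls, $g^{-j}S$ therefore carries the translate of our fixed orientation with probability at least $\frac14\cdot6^{-|S|}$. Almost surely this happens infinitely often. So almost every forward $g$-orbit visits each nonempty open subset of $X$ infinitely often.

\smallskip
(3) The stabilizer in $G$ of a vertex or of an unoriented edge is an infinite iterated wreath product of finite symmetric groups. The finite iterated wreath products form a dense union of finite subgroups in it, so its elements are limits of elements of finite order.

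Suppose then that $g$ translates along an axis, and let $S$ be a ball centered on the axis. For large $n$, the graph $\langle g^n\rangle\backslash T$ is a long cycle with trees attached, and $S$ embeds in it. Orient $S$ as in $x$, and orient the rest of the cycle arbitrarily. Each vertex of the cycle now has either two or all five of its edges oriented, so the orientation extends admissibly to the whole graph. Its lift to $T$ is fixed by $g^n$ and agrees with $x$ on $S$.

Thus $x$ is a limit of periodic points of $g$. Since the orbit map $G\to X$ is open, these can be written as $k_ix$ with $k_i\to1$. Then $k_i^{-1}gk_i\to g$, and each $k_i^{-1}gk_i$ has a positive power in $H$. \qed

\appendix

\section{Some notes on locally compact groups}

We use the following four structure theorems.
\begin{itemize}
\item A compactly generated locally compact group has a compact normal subgroup with second countable quotient (Kakutani--Kodaira; see \cite[Theorem 8.7]{HR}).
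\item A locally compact group $G$ has an open subgroup $O$ with a compact normal subgroup $U\lhd O$ such that $O/U$ is a Lie group (Gleason--Yamabe; see \cite{MZ}).
\item A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group \cite{Iwasawa,MZ}.
\item If $U$ is a compact open subgroup of a totally disconnected locally compact group and $a$ is an element of that group, then for some $n$ the subgroup $\bigcap_{j=0}^na^jUa^{-j}$ satisfies condition (3) of Definition~\ref{def:reduced} \cite[Lemma 1]{Willis}.
\end{itemize}

\begin{proposition}\label{prop:reduction}
Let $G$ be a locally compact group and $a\in G$. There are an open subgroup $G_1$ containing $a$ and a compact normal subgroup $K\lhd G_1$ such that $(G_1/K,aK)$ is reduced. The map
\[
\subg\longrightarrow\mathrm{Sub}_{G_1/K},\qquad H\longmapsto\bar H=(H\cap G_1)K/K,
\]
is continuous and $G_1$-equivariant, and $\chi_{\bar H}(hK)=\chi_H(h)$ for $h\in H\cap G_1$.
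\end{proposition}

\begin{proof}
The statements about $\bar H$ hold for any open $G_1$ and compact normal $K$. Indeed, intersecting with an open subgroup is Chabauty continuous, as is taking images under a proper quotient homomorphism. Modular functions are unchanged by passing to open subgroups or to quotients by compact normal subgroups.

By the first theorem above, applied to a compactly generated open subgroup containing $a$, we may assume that $G$ is second countable. The largest compact normal subgroup of $G^\circ$ is normal in $G$. Dividing by it, we may assume that $G^\circ$ is a Lie group with no nontrivial compact normal subgroup.

Take $O$ and $U$ from the second theorem. Then $U\cap G^\circ$ is trivial, so $U$ is totally disconnected. It commutes with $G^\circ$, both groups being normal in $O$. The closed subgroup $G^\circ U/U$ is the identity component of the Lie group $O/U$, so $G^\circ U$ is open. This is condition (1).

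For $k\in G$, the compact group $k^{-1}Uk\cap G^\circ U$ centralizes $G^\circ$. Its projection to the first factor of $G^\circ\times U$ is compact and central, and hence trivial. So this group equals $k^{-1}Uk\cap U$, which is therefore open in $k^{-1}Uk$. Conjugating by $k$ gives (2).

By (2), the open subgroups of $U$ form a basis of identity neighborhoods for a totally disconnected, locally compact group topology on the abstract group $G$. The fourth theorem, applied in this topology, gives an open subgroup of $U$ that satisfies (3). It still satisfies (1) and (2).
\end{proof}

\end{document}
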